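\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf On Positive Energy and the Uniqueness of\\[2pt]
Anti-de Sitter Space in Nonrelativistic Brane Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\noindent
The near-horizon geometry of D$p$-branes has recently been interpreted as a black brane of nonrelativistic D$p$-brane theory, with flat Newton-Cartan asymptotics (arXiv:2502.03031, building on arXiv:2312.13243 and arXiv:2410.03591). The evidence comes from particular known solutions. We prove the converse in nonlinear classical supergravity, for all $p\le 6$. Our results cover all regular initial data that are invariant along the wrapped directions. They assume no stationarity, supersymmetry or spherical symmetry. For D3-branes they read as follows:
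(i)~Lorentzian data with flat Newton-Cartan asymptotics have strictly positive charge $N$, and are forced to approach AdS$_5\times$S$^5$;
(ii)~their energy and transverse momentum obey the Galilean bound $\cE\ge P^2/2M$, where $M=NT_3V_3$ is the mass of the $U(1)$ mode of $U(N)$ super-Yang-Mills;
(iii)~the bound is saturated only by the Coulomb-branch geometries, at rest or in uniform motion;
(iv)~AdS$_5\times$S$^5$ is the unique source-free ground state with a single throat.

\tableofcontents

\section{Introduction and Summary}

\subsection{Antecedents}

Nonrelativistic D$p$-brane (NRD$p$) theory is the limit of Type II string theory in which positively wrapped D$p$-branes are the light objects, and their transverse motion is Galilean \cite{DGK,GO}. Its natural backgrounds are $p$-brane Newton-Cartan ($p$NC) geometries. This paper connects two lines of work that bear on its gravitational states.

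The first concerns backreaction. Following an early observation in \cite{DGK2}, it was shown in \cite{AGO} that a stack of wound strings generates a Lorentzian background that is Newton-Cartan only asymptotically (see also \cite{HLO}). In \cite{BLOY}, the NRD$p$ limit was found to coincide with the near-horizon limit of \cite{Malda,IMSY}. G\"uijosa \cite{G} combined these facts and concluded that AdS$_5\times$S$^5$ is the asymptotically flat 3NC black brane of NRD3 theory. AdS/CFT is then open-string/closed-string duality within that theory, with gauge group $U(N)$. Later work derived the non-Lorentzian supergravity that governs the far region at leading order, where the branes do not backreact \cite{MYZ,BHLMY}. Surface charges have also been computed for explicit three-dimensional families with nonrelativistic string asymptotics \cite{HKOP}.

The argument of \cite{G} rests on the principle that boundary conditions select the theory. However, it does not formulate those conditions for a general state. It starts from known solutions, takes the limit, and inspects the result. This leaves open whether flat Newton-Cartan asymptotics admit other Lorentzian states: states that are not asymptotically AdS, states of negative energy, or additional vacua. Maximally supersymmetric Yang-Mills (MSYM) theory has no negative-energy states, so the question is a test of the proposed identification. To our knowledge it has not been answered.

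The second line of work is the spinorial proof of energy positivity \cite{Witten,PT}, with its extensions to black holes \cite{GHHP}, to charges and branes \cite{GH,GHT}, and to Kaluza-Klein asymptotics \cite{GP,Dai}. Its null equality case is known to lead to pp-waves \cite{BC,HZ}. We borrow these methods, but the theorems do not apply to our setting. They require Minkowskian infinity, with any compact directions of finite size. In our case the M-theory circle shrinks to zero length, and the extrinsic curvature decays only like $1/r$. The AdS positivity theorems \cite{GHW,CS} take AdS asymptotics as input, and are formulated without the sphere. The black brane uniqueness theorems of \cite{GIS,CGL} assume staticity, together with asymptotic flatness or spherical symmetry.

\subsection{Outline and main results}

Section~\ref{reviewsec} recalls the black branes of NRD$p$ theory and their lift to eleven dimensions. We work in the \emph{wrapped sector}, where the fields do not depend on the $p$ spatial directions of the branes. For $p=0$ this is no restriction on the ten-dimensional fields. All bosonic supergravity fields are allowed, with arbitrary dependence on time and on the $9-p$ transverse directions.

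In Section~\ref{constraintsubsec} we show that two of the constraint equations simplify in Newton-Cartan variables. The function $H$ that measures the departure from Newton-Cartan geometry obeys a \emph{linear} equation, and its gradient cancels from the Hamiltonian constraint. Section~\ref{bcsubsec} states the boundary conditions, which prescribe no rate of decay for $H$. In Section~\ref{adssubsec} we prove that {\bf flat Newton-Cartan asymptotics force $N>0$ and near-horizon D$p$-brane asymptotics}. Section~\ref{chargesubsec} computes the surface charges, and finds
\begin{equation}
\boxed{\;\cE=\frac{P^2}{2NT_pV_p}+\cE_0~,\qquad
\cE_0=\frac{V_p}{16\pi G}\oint_\infty\left(\p_j\gamma_{ij}-\p_i\gamma_{jj}-X_i\right)dS^i\;}
\label{summary}
\end{equation}
where $\gamma$ is the transverse metric and $X$ is the torsion of the Newton-Cartan clock.

Section~\ref{possec} contains our central result: {\bf $\cE_0\ge0$, with equality only for the Coulomb-branch geometries}. Positivity is proved in Sections~\ref{diracsubsec}--\ref{solvesubsec}, and the equality case in Sections~\ref{ppsubsec} and \ref{coulombsubsec}. Section~\ref{examplesubsec} checks (\ref{summary}) on the thermal black brane, and constructs an infinite-dimensional family of excited states. Section~\ref{msymsubsec} compares with MSYM and states what remains open.

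\section{Brief Review of NR Brane Theories}\label{reviewsec}

\subsection{Black branes in NRD$p$}

Let $0\le p\le6$ and $n\equiv9-p\ge3$. The branes have tension $T_p$ and wrap a torus of volume $V_p$. The transverse coordinates are $y\in\mathbf{R}^n$, with $r\equiv|y|$. We absorb $g_s$ into the ten-dimensional Newton constant $G$, and write
\begin{equation}
\kappa\equiv\frac{V_p}{16\pi G}~.
\end{equation}
A $p$NC background is the $\omega\to\infty$ limit of the string-frame fields \cite{BLOY}
\begin{equation}
\begin{aligned}
\hat G_{\mu\nu}&=\omega\,\tau_{\mu\nu}+\omega^{-1}E_{\mu\nu}~,\qquad
e^{\hat\Phi}=\omega^{\frac{p-3}{2}}e^{\Phi}~,\\
\hat C_{(p+1)}&=\omega^2e^{-\Phi}\,\tau^0\wedge\cdots\wedge\tau^p+C_{(p+1)}~,
\end{aligned}
\label{pnc}
\end{equation}
with the other potentials held fixed. The extremal black brane is (\ref{pnc}) with flat $\tau$ and $E$, with $\Phi=C_{(p+1)}=0$, and with $\omega^{-2}$ replaced by
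\begin{equation}
H=\frac{L^{n-2}}{r^{n-2}}~,\qquad (n-2)\,\Omega_{n-1}\,\kappa\,L^{n-2}=NT_pV_p~.
\label{L}
\end{equation}
Here $\Omega_{n-1}$ is the area of the unit sphere. For $p=3$ this is AdS$_5\times$S$^5$, with $L^4=4\pi Ng_sl_s^4$. Superposing translates of $H$ with positive weights gives the Coulomb-branch geometries \cite{KLT}.

\subsection{The wrapped sector in eleven dimensions}

The wrapped sector consists of the configurations of the maximal supergravity in $10-p$ dimensions obtained by reduction on the longitudinal torus. T duality \cite{BHO} and the lift to M theory rewrite each of them as an eleven-dimensional configuration, invariant along the dual torus $\mathbf{T}^p$ and along a circle with coordinate $z$. The D$p$ charge becomes momentum along $z$.

For example, take the string metric $e^{2\lambda}d\vec x^{\,2}+ds^2_{10-p}$ and $\hat C_{(p+1)}=A\wedge dx^1\wedge\cdots\wedge dx^p$. The lift is
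\begin{equation}
g=H^{-1/2}\left(e^{-2\lambda}d\tilde x^2+ds^2_{10-p}\right)+H(dz+A)^2~,\qquad
H=e^{\frac43(\hat\Phi-p\lambda)}~.
\label{lift}
\end{equation}
The Coulomb-branch geometries thus become the pp-waves
\begin{equation}
g=2\,dt\,dz+H(y)\,dz^2+dy^2+d\tilde x^2~,
\label{pp}
\end{equation}
as is familiar from Matrix theory \cite{HKS,BGL}.

Longitudinal T duality takes $p$NC backgrounds to 0NC backgrounds \cite{BLOY,BLOY2}. For $p=0$, if $\omega$ is allowed to depend on position, we can use its local rescaling to set $\Phi=0$. The lift of (\ref{pnc}) is then exactly
\begin{equation}
g=E+2\tau\,(dz+C_{(1)})+H\,(dz+C_{(1)})^2~,\qquad H=\omega^{-2}~.
\label{bargmann}
\end{equation}
So $H$ is the squared norm of the Killing vector $k\equiv\p_z$. The ten-dimensional geometry is Lorentzian where $H>0$. If $H\equiv0$ it is Newton-Cartan, and (\ref{bargmann}) is its Bargmann lift \cite{DBKP,MYZ}.

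All of our hypotheses and theorems are stated in eleven dimensions. They are insensitive to a flat three-form potential. When translating them to the D$p$ frame, we take the remaining potentials to be subleading at infinity, as they are in (\ref{pnc}).

\section{Asymptotically Flat Newton-Cartan States}

\subsection{The constraints in Newton-Cartan variables}\label{constraintsubsec}

A classical state is specified by data on an invariant spacelike slice. Its metric is
\begin{equation}
h=H\,(dz+A)^2+\gamma~,\qquad H>0~,
\label{h}
\end{equation}
where $\gamma$ is a metric on a 9-manifold $\Sigma$. We denote the Levi-Civita connections of $h$ and $\gamma$ by $D$ and $\nabla$. We use an orthonormal frame $e_a=(e_i,e_z)$ with $e_z=H^{-1/2}k$, and call the future unit normal $e_0$.

The extrinsic curvature $K$ is the gradient of $e_0$. The constraints are
\begin{equation}
R_h+(\tr K)^2-K_{ab}K_{ab}=2\mu~,\qquad D_b(K_{ab}-\delta_{ab}\tr K)=-J_a~,
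\label{constraints}
\end{equation}
with Newton's constant absorbed into the energy and momentum densities $\mu$ and $J$. The four-form field strength obeys the dominant energy condition $\mu\ge|J|$. We also allow explicit sources that obey it, such as smooth distributions of branes or antibranes.

Define the following tensors on $\Sigma$:
\begin{equation}
w_i\equiv\nabla_i\ln H~,\qquad X_i\equiv w_i-2K_{zi}~,\qquad F\equiv H^{1/2}dA~.
\label{defs}
\end{equation}
To interpret $X$, take (\ref{bargmann}) with $\tau=\varpi\,dt$, $C_{(1)}=0$ and purely spatial $E$. A constant-$t$ slice has $\gamma=E$, lapse $\varpi H^{-1/2}$ and shift $(\varpi/H)\p_z$. It follows that $2K_{zi}=w_i-\nabla_i\ln\varpi$. Hence $d\tau=X\wedge\tau$, so $X$ is the torsion of the clock form.

Since $k$ is Killing, the $z$ component of the momentum constraint is $\nabla_i(HK_{zi})=-HJ_z$. This is the Gauss law for the RR field, and by (\ref{defs}) it reads
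\begin{equation}
\boxed{\;\nabla^2H-\nabla\!\cdot\!(HX)+2J_zH=0\;}
\label{gauss}
\end{equation}
Equivalently, $\nabla\!\cdot w=\nabla\!\cdot X+w\cdot X-|w|^2-2J_z$. For the Hamiltonian constraint we use
\begin{equation}
\begin{aligned}
R_h&=R_\gamma-\nabla\!\cdot w-\tfrac12|w|^2-\tfrac14F_{ij}F_{ij}~,\\
K_{ab}K_{ab}&=K_{ij}K_{ij}+K_{zz}^2+\tfrac12|w-X|^2~.
\end{aligned}
\end{equation}
When $\nabla\!\cdot w$ is eliminated, every term containing $w$ cancels:
\begin{equation}
\boxed{\;R_\gamma-\nabla\!\cdot X-\tfrac12|X|^2
=2(\mu-J_z)+\tfrac14F_{ij}F_{ij}+K_{ij}K_{ij}+K_{zz}^2-(\tr K)^2\;}
\label{ham}
\end{equation}
Both equations are exact. The left-hand side of (\ref{ham}) is the combination that appears in the Jang-equation argument of Schoen and Yau \cite{SY}. Here it arises without solving any auxiliary equation.

\subsection{Boundary conditions}\label{bcsubsec}

Fix any $0<\epsilon<\frac12$, and set $q\equiv\frac{n-2}{2}+\epsilon$. Throughout, a bound $O(r^{-s})$ on the data includes the bounds $O(r^{-s-m})$ on derivatives of order $m$.

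We call the data \emph{asymptotically flat Newton-Cartan} if $\Sigma$ has an end $\{r>r_1\}\times\mathbf{T}^p$ on which
\begin{equation}
\begin{gathered}
H\to0~,\qquad \gamma_{ij}-\delta_{ij}=O(r^{-q})~,\qquad A-v\cdot dy=O(r^{-\epsilon})~,\\
X_i,\ K_{ij},\ K_{zz}=O(r^{-1-q})~,\qquad \mu,\ J_a=O(r^{-2-q})~,
\end{gathered}
\label{falloff}
\end{equation}
and on which $\mu-J_z$ is integrable. Here $v\in\mathbf{R}^n$ is a constant.

The first condition says that $\omega\to\infty$, with no prescribed rate or angular profile. The others say that the Newton-Cartan fields become flat. The exponent $q$ is chosen so that the quadratic terms in (\ref{ham}) will be integrable. Requiring $X$, rather than $w_i+2K_{zi}$, to be small is the choice of sign of the critical RR field in (\ref{pnc}).

We call the data \emph{regular} if the following conditions hold.
\begin{enumerate}
\item[(R1)] $\Sigma$ is connected and spin, and is the union of the end and a compact set. The torus acts freely, and the spin structure on the end is periodic along it. The matter obeys $\mu\ge|J|$.
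\item[(R2)] $\Sigma$ may have an inner boundary, representing horizons. Each component lifts to a surface with $\Theta_+\le0$ or with $\Theta_-\le0$. Here $\Theta_\pm\equiv\mathrm{div}_\p\,\nu\pm\tr_\p K$, the unit normal $\nu$ points into $\Sigma$, and both traces are taken along the surface using $h$.
\item[(R3)] The data are smooth except at finitely many interior torus orbits, the \emph{centers}, which represent extremal throats. The metric $\gamma$ extends smoothly across each center. Near it, $F$ and $\tr K$ are bounded and $|w|+|K|\le C/\rho$, where $\rho$ is the $\gamma$-distance to the center.
\end{enumerate}
The centers are regarded as points of $\Sigma$, and $H$ may diverge there. A constant-$t$ slice of a multicenter solution (\ref{pp}) meets all of these conditions, with $\gamma=\delta$ and $X=F=\tr K=0$.

\subsection{Newton-Cartan asymptotics imply AdS asymptotics}\label{adssubsec}

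The brane number is measured by the flux in (\ref{gauss}),
\begin{equation}
M\equiv NT_pV_p=\kappa\oint_\infty(HX_i-\nabla_iH)\,dS^i~.
\label{M}
\end{equation}
The normalization is fixed by (\ref{L}). All integrals are taken per unit coordinate volume of $\mathbf{T}^p$ and of the $z$ circle.

\begin{theorem}\label{thm1}
Asymptotically flat Newton-Cartan data have $0<N<\infty$, and
\begin{equation}
H=\frac{L^{n-2}}{r^{n-2}}\left(1+O(r^{-\epsilon})\right),
\label{Hasym}
\end{equation}
with $L$ related to $N$ by (\ref{L}).
\end{theorem}

\noindent\emph{Proof.}
Write (\ref{gauss}) as $\cL H=0$. On invariant functions,
\begin{equation}
\cL=\Delta+O(r^{-q})\,\p^2+O(r^{-1-q})\,\p+O(r^{-2-q})~,
\end{equation}
where $\Delta$ is the flat Laplacian on $\mathbf{R}^n$. Set
\begin{equation}
u_0\equiv1+r^{-\epsilon}~,\qquad u_\pm\equiv r^{2-n}\left(1\mp r^{-\epsilon}\right).
\end{equation}
We have $\Delta r^{-s}=s(s-n+2)r^{-s-2}$ and $\epsilon<\min(q,n-2)$. Therefore, for $r\ge R$ with $R$ large, these three functions are positive and
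\begin{equation}
\cL u_0<0~,\qquad\cL u_+<0~,\qquad\cL u_->0~.
\end{equation}

The first inequality gives a comparison principle. Suppose that $\cL f\ge0$ for $r>R$, that $f\le0$ at $r=R$, and that $f\to0$. Then $f/u_0$ is a subsolution of an elliptic operator with negative zeroth-order coefficient. It cannot have a positive maximum, so $f\le0$.

Choose $c_\pm>0$ with $c_-u_-\le H\le c_+u_+$ at $r=R$. Since $H\to0$, the comparison principle extends both bounds to all $r\ge R$. Interior Schauder estimates give the corresponding derivative bounds, and hence $\Delta H=O(r^{-n-q})$. Inverting the flat Laplacian gives $H=c\,r^{2-n}+O(r^{2-n-\epsilon})$, and the lower bound shows that $c\ge c_->0$. Finally, $HX$ has no flux at infinity, so (\ref{M}) gives $M=(n-2)\Omega_{n-1}\kappa c$. \hfill$\square$

\medskip
Since $2K_{zi}=w_i-X_i$, both $h$ and $K$ approach the data of the near-horizon brane, which for $p=3$ is AdS$_5\times$S$^5$. Two consequences that we will need are
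\begin{equation}
r|w|\to n-2~,\qquad F=O(r^{-1-q})~.
\label{wF}
\end{equation}

The proof used only the linear equation (\ref{gauss}), which still makes sense if we allow $H\ge0$ and keep its coefficients regular. By the strong maximum principle, a nonnegative solution that vanishes at an interior point vanishes identically. In this sense {\bf the geometry is purely Newton-Cartan if $N=0$, Lorentzian throughout if $N>0$, and $N<0$ is impossible}. The first two alternatives were inferred from examples in \cite{AGO,G}.

\subsection{Mass, momentum and energy}\label{chargesubsec}

We define the internal energy by
\begin{equation}
\cE_0\equiv\kappa\oint_\infty\left(\p_j\gamma_{ij}-\p_i\gamma_{jj}-X_i\right)dS^i~,
\label{E0}
\end{equation}
where $j$ runs over all nine directions. The flat divergence of the integrand is $R_\gamma-\nabla\!\cdot X+O(r^{-2-2q})$. By (\ref{ham}) and (\ref{wF}), this equals $2(\mu-J_z)+O(r^{-2-2q})$. It is integrable because $2+2q>n$, so the limit in (\ref{E0}) exists.

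We now relate $\cE_0$ to the standard gravitational charges. Flat Newton-Cartan space lifts to $g_0=2\,dt\,dz+dy^2+d\tilde x^2$. With $s\equiv g-g_0$, the charge \cite{AD} of a constant Killing vector $\eta$ is
\begin{equation}
Q[\eta]=-\kappa\oint_\infty\delta^{t\,i\,\sigma}_{\lambda\mu\nu}\,\eta^\lambda\,\p^\mu s^\nu{}_\sigma\,dS_i~,
\label{AD}
\end{equation}
with indices raised by $g_0$. Thus $\p^t=\p_z$ gives zero, and $\p^z=\p_t$. The energy $\cE\equiv Q[\p_t]$, the momentum $P_l\equiv-Q[\p_l]$ and the mass are
\begin{equation}
\begin{aligned}
\cE&=\kappa\oint_\infty\left(\p_js_{ij}-\p_is_{jj}+\p_ts_{iz}-\p_is_{tz}\right)dS^i~,\\
P_l&=\kappa\oint_\infty\left(\delta_{il}(\p_js_{jz}+\p_ts_{zz})-\p_is_{lz}\right)dS^i~,\\
-Q[\p_z]&=-\kappa\oint_\infty\p_is_{zz}\,dS^i~.
\end{aligned}
\label{charges}
\end{equation}

First take $v=0$. We extend the coordinates off the slice in light-cone gauge, $g=2\,dt\,dz+h_t$. This amounts to choosing the shift $\beta=(dz)^\sharp$ and the lapse $\alpha=|dz|_h=(H^{-1}+|A|^2)^{1/2}$. Then
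\begin{equation}
s_{t\mu}=0~,\quad s_{zz}=H~,\quad s_{iz}=HA_i~,\quad s_{ij}=\gamma_{ij}-\delta_{ij}+HA_iA_j~.
\end{equation}
Contracting $\p_th=2\alpha K+\pounds_\beta h$ with $k$, we find
\begin{equation}
\begin{aligned}
\p_tH&=2\alpha HK_{zz}-A\cdot\nabla H=o(r^{1-n})~,\\
H\p_tA_i&=\alpha H^{1/2}(w_i-X_i)-w_i-H^{1/2}A_jF_{ji}=-X_i+o(r^{1-n})~.
\end{aligned}
\end{equation}
The estimates use (\ref{falloff}) and (\ref{Hasym}). Substitution in (\ref{charges}) gives $\cE=\cE_0$, $P=0$ and $-Q[\p_z]=M$.

Data with $v\neq0$ are related to data with $v=0$ by the Galilean boost
\begin{equation}
t=t'~,\qquad y=y'-vt'~,\qquad z=z'+v\cdot y'-\tfrac12v^2t'~.
\end{equation}
This map preserves $g_0$. On the slice $t=0$ it adds $v\cdot dy$ to $A$ and changes nothing else. The integrand of (\ref{AD}) is tensorial under linear maps, and the integration surfaces are unchanged. Since $\p_{t'}=\p_t-v\cdot\p_y-\frac12v^2\p_z$ and $\p_{y'}=\p_y+v\,\p_z$, the charges in the primed frame are
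\begin{equation}
P=Mv~,\qquad\cE=\frac{P^2}{2M}+\cE_0~.
\label{dispersion}
\end{equation}
This establishes (\ref{summary}).

\section{Positive Energy and Uniqueness}\label{possec}

\begin{theorem}\label{thm2}
Regular, asymptotically flat Newton-Cartan data have $\cE_0\ge0$. Equivalently,
\begin{equation}
\cE\ \ge\ \frac{P^2}{2NT_pV_p}~.
\label{bound}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
If such data have $\cE_0=0$, there are no horizons, and $(h,K)$ are induced on a spacelike slice of the pp-wave (\ref{pp}), with
\begin{equation}
H(y)=\frac{L^{n-2}}{N}\int\frac{dN(y')}{|y-y'|^{n-2}}~.
\label{coulomb}
\end{equation}
Here $dN$ is a nonnegative measure of total mass $N$. If the only matter is the four-form, then the four-form vanishes on the slice, and $dN$ is supported at the centers.
\end{theorem}

Conversely, the constant-$t$ slices of (\ref{pp}) have $\gamma=\delta$ and $X=0$, and therefore $\cE_0=0$.

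\subsection{The Witten operator does not see $\nabla H$}\label{diracsubsec}

We use complex 32-component spinors, with $\Gamma^a$ Hermitian, $\Gamma^0$ anti-Hermitian and $(\Gamma^0)^2=-1$. Along the slice, the spacetime connection is
\begin{equation}
\hat D_a=D_a+\tfrac12K_{ab}\Gamma^b\Gamma^0~.
\end{equation}
The Dirac current of $\psi$ is the future causal vector $V$ with $V^0=|\psi|^2$ and $V^a=\ip{\psi}{\Gamma^a\Gamma^0\psi}$. The constraints (\ref{constraints}) imply Witten's identity \cite{Witten,PT},
\begin{equation}
\begin{gathered}
D_aU^a=|\hat D\psi|^2-|\Gamma^a\hat D_a\psi|^2+\tfrac12\left(\mu V^0-J_aV^a\right),\\
U^a\equiv-\re\ip{\psi}{\Gamma^{ab}\hat D_b\psi}~.
\end{gathered}
\label{witten}
\end{equation}
The last term in the first line is nonnegative by (R1).

We take $\psi=H^{-1/4}\Psi$, with $\Psi$ a spinor on $\Sigma$. The prefactor cancels the $H^{1/2}$ in the volume element of $h$. The connection forms $\omega_{ab}=h(e_a,De_b)$ of (\ref{h}) are
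\begin{equation}
\omega_{zi}=\tfrac12w_ie^z+\tfrac12F_{ij}e^j~,\qquad\omega_{ij}=\omega^\gamma_{ij}-\tfrac12F_{ij}e^z~.
\end{equation}
Let $\Pi\equiv\Gamma^z\Gamma^0$. This Hermitian involution commutes with $\Gamma^i$, and anticommutes with $\Gamma^z$ and $\Gamma^0$. We write $\Psi_\pm$ for the components with $\Pi=\pm1$. The operators $\cD_a\equiv H^{1/4}\hat D_aH^{-1/4}$ are then
\begin{equation}
\begin{aligned}
\cD_i&=\nabla_i-\tfrac14\cX_i+\tfrac14F_{ij}\Gamma^j\Gamma^z+\tfrac12K_{ij}\Gamma^j\Gamma^0~,\\
\cD_z&=\tfrac14\Gamma^z\Gamma^j\cX_j-\tfrac18F_{ij}\Gamma^{ij}+\tfrac12K_{zz}\Pi~,\\
\cX_i&\equiv w_i(1-\Pi)+X_i\Pi~.
\end{aligned}
\label{cD}
\end{equation}

The slowly decaying vector $w$ acts only on $\Psi_-$. Moreover, $\cX$ cancels in the Witten operator:
\begin{equation}
\cW\equiv\Gamma^a\cD_a=\Gamma^i\nabla_i+\tfrac18F_{ij}\Gamma^{ij}\Gamma^z+\tfrac12(\tr K)\Gamma^0~.
\label{W}
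\end{equation}
So $\cW$ is the Dirac operator of the asymptotically flat metric $\gamma$, plus a potential that is $O(r^{-1-q})$ at infinity and bounded at the centers. It is formally anti-self-adjoint.

\subsection{Surface terms}

On the end we use the frame $e_i=(\gamma^{-1/2})_{ij}\p_j$. Let $\chi$ be a constant spinor with $\Pi\chi=\chi$, cut off so that it is supported in the end. There are 16 independent choices, and $|\chi|$ will denote the norm at infinity. By (\ref{cD}), $\cD_a\chi=O(r^{-1-q})$, which is square integrable.

For $\Psi=\chi$, the terms in $U^i$ that anticommute with $\Pi$ have zero expectation value. We also have $\re\ip{\chi}{\Gamma^{ij}\chi}=0$. What remains is
\begin{equation}
\begin{aligned}
H^{1/2}U^i&=-\re\ip{\chi}{\Gamma^{ij}\nabla_j\chi}-\tfrac14X_j\re\ip{\chi}{\Gamma^i\Gamma^j\chi}\\
&=\tfrac14\left(\p_j\gamma_{ij}-\p_i\gamma_{jj}-X_i\right)|\chi|^2+O(r^{-1-2q})~.
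\end{aligned}
\end{equation}
The second line uses $\omega^\gamma_{kl}(e_j)=\frac12(\p_l\gamma_{kj}-\p_k\gamma_{lj})+O(r^{-1-2q})$. The flux at infinity is therefore $\cE_0|\chi|^2/4\kappa$.

On a horizon with $\Theta_\pm\le0$ we impose the condition of \cite{GHHP},
\begin{equation}
\Gamma^\nu\Gamma^0\Psi=\pm\Psi~.
\label{bc}
\end{equation}
Let $B$ label the tangent directions, and let $D^\p$ be the intrinsic connection of the surface. Then
\begin{equation}
\begin{aligned}
U^\nu={}&-\re\ip{\psi}{\Gamma^\nu\Gamma^BD^\p_B\psi}+\tfrac12K_{B\nu}\ip{\psi}{\Gamma^B\Gamma^0\psi}\\
&-\tfrac12(\mathrm{div}_\p\,\nu)|\psi|^2-\tfrac12(\tr_\p K)\ip{\psi}{\Gamma^\nu\Gamma^0\psi}~.
\end{aligned}
\end{equation}
Both operators in the first line anticommute with $\Gamma^\nu\Gamma^0$, so that line vanishes. Thus $U^\nu=-\frac12\Theta_\pm|\psi|^2\ge0$.

Now let $\xi$ be a smooth invariant spinor that obeys (\ref{bc}) and has compact support away from the centers. Integrating (\ref{witten}) for $\Psi=\chi+\xi$ gives
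\begin{equation}
\frac{\cE_0}{4\kappa}\,|\chi|^2\ \ge\ \|\cD\Psi\|^2-\|\cW\Psi\|^2~,
\label{key}
\end{equation}
where the norms are those of $L^2(\Sigma,\gamma)$.

Extend $r$ to a smooth positive function on $\Sigma$. Let $\cS$ be the Hilbert space of invariant spinors that obey (\ref{bc}) and have finite norm
\begin{equation}
\|\xi\|_{\cS}^2\equiv\|\nabla\xi\|^2+\|\xi/r\|^2~.
\end{equation}
The centers have codimension $n\ge3$, so Hardy's inequality bounds the $L^2$ norm of $\xi/\rho$ near them by $C\|\xi\|_{\cS}$. Cutting off at large $r$ and small $\rho$ then shows that the spinors $\xi$ used above are dense in $\cS$.

The coefficients in (\ref{cD}) are bounded by $C/r$ at infinity and by $C/\rho$ near the centers. Hence $\cD$ and $\cW$ are bounded maps from $\cS$ to $L^2$. By continuity, (\ref{key}) holds for every $\xi\in\cS$. In particular, the throats contribute no surface term.

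\subsection{Solving the Witten equation}\label{solvesubsec}

We now show that $\cW$ maps $\cS$ isomorphically onto the invariant $L^2$ spinors.

We need one preliminary fact. If $\cD\Psi=0$, the current $V$ is $\hat D$-parallel and invariant under $k$. Let $V_\parallel$ be its tangential part. For any tangent vector $Y$,
\begin{equation}
\begin{aligned}
Y\!\left(g(V,k)\right)&=h(V_\parallel,D_Yk)-V^0K(Y,k)~,\\
0=g(\hat D_kV,Y)&=h(D_{V_\parallel}k,Y)+V^0K(k,Y)~.
\end{aligned}
\end{equation}
The right-hand sides add to zero by Killing's equation. Therefore
\begin{equation}
g(V,k)=|\Psi_+|^2-|\Psi_-|^2=\mbox{constant}~.
\label{const}
\end{equation}

\emph{The kernel is trivial.} Let $\xi\in\cS$ and $\cW\xi=0$. Then (\ref{key}) with $\chi=0$ gives $\cD\xi=0$. The constant (\ref{const}) vanishes, because $\xi/r\in L^2$. So $|\xi_-|^2=\frac12|\xi|^2$.

On the other hand, $\cD_z\xi=0$ is an algebraic equation. By (\ref{cD}) and (\ref{wF}), it gives $|\xi_-|\le Cr^{-q}|\xi|$ at large $r$. These two statements force $\xi=0$ at large $r$. Being parallel, $\xi$ vanishes everywhere.

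\emph{The range is closed.} Apply the Lichnerowicz formula on $(\Sigma,\gamma)$. Under (\ref{bc}) its boundary term contains no derivatives, and is controlled by the trace inequality. Using (\ref{W}) and $R_\gamma=O(r^{-2-q})$, we obtain
\begin{equation}
\|\nabla\xi\|^2\le C\|\cW\xi\|^2+C\int_\Sigma r^{-2-q}|\xi|^2~.
\end{equation}
Hardy's inequality on the end absorbs the large-$r$ part of the last integral. So, for a fixed compact set $\Sigma_c$,
\begin{equation}
\|\xi\|_{\cS}\le C\left(\|\cW\xi\|+\|\xi\|_{L^2(\Sigma_c)}\right).
\label{estimate}
\end{equation}
The restriction $\cS\to L^2(\Sigma_c)$ is compact by Rellich's theorem, so the range is closed.

\emph{The range is dense.} Let $\phi$ be an invariant $L^2$ spinor orthogonal to the range. Averaging over the torus shows that it is also orthogonal to $\cW\xi$ for non-invariant test spinors obeying (\ref{bc}).

We use the following regularity result \cite{BaCh,BB}. For a Dirac operator, a boundary condition defined by a Hermitian involution that anticommutes with $\Gamma^\nu$ and with all $\Gamma^\nu\Gamma^B$ is elliptic and self-adjoint. Weak $L^2$ solutions are then locally $H^1$ up to the boundary, and obey the same condition.

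This applies to (\ref{bc}). Interior regularity also holds across the centers, where the potential in (\ref{W}) is bounded. Thus $\cW\phi=0$. Applying (\ref{estimate}) to cutoffs of $\phi$ shows that $\phi\in\cS$, and so $\phi=0$.

For each $\chi$ there is therefore a unique $\xi\in\cS$ with $\cW(\chi+\xi)=0$. Inequality (\ref{key}) becomes
\begin{equation}
\cE_0\,|\chi|^2\ \ge\ 4\kappa\,\|\cD\Psi\|^2\ \ge\ 0~.
\label{final}
\end{equation}
Together with (\ref{dispersion}), this proves Theorem~\ref{thm2}. \hfill$\square$

\medskip
We record two properties of these solutions. First, $\Psi$ is continuous at the centers, by $L^s$ elliptic estimates with a bounded potential. Second, on the end $\cW\xi=O(r^{-1-q})$ is an elliptic system in the $n$ variables $y$. Rescaled interior estimates on the annuli $r\sim R$ give
\begin{equation}
\sup_{r=R}|\Psi-\chi|\le CR^{1-n/2}\,\|\xi/r\|_{L^2(r>R/2)}+CR^{-q}=o\!\left(H^{1/2}\right).
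\label{decay}
\end{equation}

\subsection{Zero internal energy implies a pp-wave}\label{ppsubsec}

Suppose that $\cE_0=0$. By (\ref{final}), we have a 16-dimensional space of invariant $\hat D$-parallel spinors. Their currents are
\begin{equation}
V=H^{-1/2}\left[|\Psi_+|^2(e_0+e_z)+|\Psi_-|^2(e_0-e_z)+2\re\ip{\Psi_+}{\Gamma^i\Gamma^0\Psi_-}\,e_i\right].
\end{equation}
The inner product of any two such currents is constant. It tends to zero at infinity, since (\ref{decay}) gives $|\Psi_-|^2/H\to0$. Orthogonal causal vectors are null and proportional. So all the currents are multiples of one parallel null vector $\ell$, which we take to be the current of a solution $\Psi$ with $|\chi|=1$. By (\ref{const}),
\begin{equation}
g(\ell,k)=1~.
\label{lk}
\end{equation}
On a horizon, (\ref{bc}) would give $\ell\propto e_0\pm\nu$, which is orthogonal to $k$. Hence there are no horizons.

At any point, write $\ell\propto e_0+m$, with $m$ a unit tangent vector. A spinor whose current is proportional to $\ell$ obeys $\Gamma^m\Gamma^0\psi=\psi$. This eigenspace has dimension 16, so our parallel spinors span it.

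The two-form bilinears $\bar\psi\Gamma_{\mu\nu}\psi'$ of such spinors have the form $\ell\wedge\theta$. In the nine directions orthogonal to $e_0$ and $m$, the components of $\theta$ are proportional to $\ip{\psi}{\Gamma_I\psi'}$. Every nonzero real combination of the $\Gamma_I$ acts invertibly on the eigenspace, so the real parts of these $\theta$ span $\ell^\perp/\ell$. The bundle $\ell^\perp/\ell$ therefore has a global, invariant, parallel orthonormal frame.

Let $\zeta$ be the restriction of $g(\ell,\cdot)$ to the slice. The frame has unique representatives $u_I$ in $\ker\zeta$, and they obey $\hat Du_I\propto\ell$. The commutator $[u_I,u_J]$ is then both tangent to the slice and proportional to $\ell$, so it vanishes. Also $[k,u_I]=0$, by invariance.

By (\ref{lk}), the coframe dual to $(k,u_I)$ is $(\zeta,\theta^I)$. All of its members are closed, since the frame commutes. We have
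\begin{equation}
h=H\zeta^2+2\,\zeta\,b+\theta^I\theta^I~,\qquad b\equiv h(k,u_I)\,\theta^I~.
\label{hpp}
\end{equation}
The one-form $b$ on $\Sigma$ is closed as well, because
\begin{equation}
db(u_I,u_J)=2h(D_{u_I}k,u_J)=2g(\hat D_ku_I,u_J)=0~.
\end{equation}

Locally we may redefine $z$ so that $\zeta=dz$, and write $b=dt_*$. Then (\ref{hpp}) is the metric induced on the graph $t=t_*$ in a pp-wave with flat transverse metric $\gamma_0\equiv\theta^I\theta^I$. The equation $\hat D\ell=0$ gives $K=-D\zeta/|\zeta|_h$. The same formula holds in the pp-wave, where $\ell=\p_t$. So the extrinsic curvatures also agree.

\subsection{The ground states are the Coulomb branch}\label{coulombsubsec}

It remains to determine the global geometry. Comparing (\ref{hpp}) with (\ref{h}) gives $\gamma_0=\gamma+b^2/H$ and, in the original coordinates, $\zeta=dz+A-b/H$. Since $|\zeta|_h=\ell^0=H^{-1/2}|\Psi|^2$, we find $1+|b|_\gamma^2/H=|\Psi|^4$. Therefore
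\begin{equation}
\gamma\ \le\ \gamma_0\ \le\ |\Psi|^4\,\gamma~.
\end{equation}
The two metrics are uniformly equivalent, even at the centers, and they agree at infinity.

The forms $\theta^I$ and $b$ are closed and invariant, so their contractions with the torus generators are constant. These generators are thus parallel for $\gamma_0$. Evaluating at infinity shows that they are orthonormal, and that $b$ annihilates them. The quotient $\Sigma/\mathbf{T}^p$ is then complete, and flat away from finitely many points.

These points are not singularities of $\gamma_0$. A punctured ball around one of them is simply connected, so it carries flat coordinates $y$. They are Lipschitz, and we set $y=0$ at the puncture. A shortest path to the puncture maps to a straight segment, so $|y|$ equals the distance to it. Hence $y$ is a proper local isometry from a small punctured metric ball to a punctured Euclidean ball. It is therefore a covering, and it is one-to-one because $n\ge3$.

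The quotient is thus a complete flat manifold with Euclidean volume growth, which makes it $\mathbf{R}^n$. The complement of the centers in $\mathbf{R}^n$ is simply connected, so the flat torus bundle is trivial and $b$ is exact. The flat connection $\zeta$ has no holonomy around the torus, because the torus components of $A$ vanish at infinity. The embedding in (\ref{pp}) is therefore global.

The Einstein tensor of (\ref{pp}) is $-\frac12(\Delta H)\,dz^2$, so the Hamiltonian constraint reads
\begin{equation}
\mu=-\tfrac12(\ell^0)^2\,\Delta H~.
\label{mupp}
\end{equation}
Thus $H$ is positive and superharmonic away from the centers, and it extends as a superharmonic function across them. Since $H\to0$, the Riesz representation theorem gives (\ref{coulomb}). The total mass of the measure is fixed by (\ref{Hasym}).

Finally, suppose that the only matter is the four-form $\cF$, with electric and magnetic parts $\mathsf{E}$ and $\mathsf{B}$. The constraints of (\ref{pp}) imply that its stress tensor obeys $T(e_0,\ell)=0$. But
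\begin{equation}
T(e_0,e_0+m)\ \propto\ |\mathsf{E}_\perp+\iota_m\mathsf{B}|^2+|\iota_m\mathsf{E}|^2+|\mathsf{B}_\perp|^2~,
\end{equation}
where $\perp$ denotes the part with no leg along $m$. All three terms must vanish. So $\cF=dz\wedge\vartheta$ on the slice, with $\vartheta$ an invariant three-form on the flat transverse space.

As $\cF\wedge\cF=0$, the four-form constraints say that $\vartheta$ is closed and coclosed away from the centers. By (\ref{mupp}), $|\vartheta|^2$ is a constant multiple of $-\Delta H$, so $\vartheta\in L^2$. Then $(d+d^\dagger)\vartheta$ is an $H^{-1}$ distribution supported at finitely many points of $\mathbf{R}^n$, and must vanish. The components of $\vartheta$ are thus $L^2$ harmonic functions on $\mathbf{R}^n$, so $\vartheta=0$. It follows that $H$ is harmonic away from the centers. This proves Theorem~\ref{thm3}. \hfill$\square$

\medskip
With a single center and no explicit sources, (\ref{coulomb}) is a translate of (\ref{L}). For $p=3$, we conclude that {\bf AdS$_5\times$S$^5$ is the only regular, source-free, single-throat ground state in the wrapped sector of NRD3 supergravity}, up to translations and Galilean boosts.

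\subsection{Excited states}\label{examplesubsec}

As a check on (\ref{E0}), consider the near-extremal black brane \cite{IMSY}, with $f\equiv1-(r_0/r)^{n-2}$ and $H$ as in (\ref{L}). Its lift (\ref{lift}) is
\begin{equation}
g=-\frac{f}{H}\,dt^2+H\left(dz+\frac{dt}{H}\right)^2+\frac{dr^2}{f}+r^2d\Omega_{n-1}^2+d\tilde x^2~.
\end{equation}
Here $\gamma$ is a Schwarzschild slice times the torus, and $X$ has radial component $(n-2)(1-\sqrt f)/r$. One verifies that $R_\gamma=0$ and $\nabla\!\cdot X=-\frac12|X|^2$, as (\ref{ham}) requires. The surface $r=r_0$ satisfies (R2). The metric and torsion contributions to (\ref{E0}) give
\begin{equation}
\cE_0=\kappa\,\Omega_{n-1}r_0^{n-2}\left[(n-1)-\frac{n-2}{2}\right]
=\frac{9-p}{2}\,\frac{V_p\,\Omega_{8-p}\,r_0^{7-p}}{16\pi G}~.
\end{equation}
This is the known energy above extremality. For $p=3$, the temperature is $T=r_0/\pi L^2$, and we recover $\cE_0=\frac38\pi^2N^2V_3T^4$.

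Our hypotheses also admit many states with no transverse symmetry. Let $\gamma$ be any sufficiently small, smooth, compactly supported deformation of the flat metric on $\mathbf{R}^n$, times the torus. Choose any centers $y_k$ and weights $c_k>0$. Solve the two linear equations
\begin{equation}
2\nabla^2u=R_\gamma\,u~,\qquad\nabla\!\cdot(u^2\nabla\varphi)=-\sum_kc_k\,\delta_{y_k}~,
\end{equation}
with $u\to1$ and $\varphi\to0$. Both solutions are positive. Now set
\begin{equation}
H=u^2\varphi~,\qquad X=2\nabla\ln u~,\qquad A=K_{ij}=K_{zz}=0~.
\end{equation}
Then (\ref{gauss}) and (\ref{ham}) hold with $\mu=J_z=0$. The remaining constraints $J_i=0$ hold because the isometry $z\to-z$ reverses $K$.

These are exact vacuum data that satisfy (\ref{falloff}) and (R1)--(R3). Their energy depends on $\gamma$ alone, and not on the charges or positions of the throats. It is strictly positive unless $\gamma$ is flat. Indeed, here $\cW$ commutes with $\Pi$, so $\Psi_-=0$. If $\cE_0$ vanished, (\ref{const}) would give $|\Psi|=1$, and hence $\gamma=\gamma_0$.

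\subsection{Comparison with MSYM}\label{msymsubsec}

The bosonic Hamiltonian of $U(N)$ MSYM on the torus is the kinetic energy $P^2/2NT_pV_p$ of the center of mass, plus nonnegative terms. The eigenvalues of the scalars in its classical vacua range over $(\mathbf{R}^{9-p})^N/S_N$.

We have derived the same structure on the gravity side from the Newton-Cartan boundary conditions. Equation (\ref{dispersion}) gives the free center-of-mass motion with the correct mass, which supports the proposal in \cite{G} to retain the $U(1)$ factor. Theorem~\ref{thm2} gives the positivity of the remainder. Theorem~\ref{thm3} gives the vacuum manifold $(\mathbf{R}^{9-p})^N/S_N$, once flux quantization assigns an integer charge to each center. The Wilson lines, which are positions on the dual torus, are smeared in the supergravity description.

By U duality, the wrapped sectors of the nonrelativistic F1 and M2 theories are described by our data with $n=8$. Those of the M5 and NS5 theories correspond to $n=5$ and $n=4$. The three theorems therefore apply to them too, and single out AdS$_4\times$S$^7$ and AdS$_7\times$S$^4$ in the same sense.

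Our results concern two-derivative classical supergravity, and are not a proof of the quantum duality. For $p>0$ they do not cover fields that vary along the branes, where we expect a bound that also involves the longitudinal momentum. They also exclude throats more singular than (R3) allows. Some global hypothesis such as (R1) is necessary: the AdS soliton, in which a longitudinal circle with antiperiodic fermions contracts, has negative energy \cite{HM}. Finally, Theorem~\ref{thm3} shows that a horizon makes $\cE_0$ strictly positive. We leave open whether the black brane of Section~\ref{examplesubsec} minimizes $\cE_0$ at fixed charge and horizon area.

\begin{thebibliography}{99}
\small

\bibitem{DGK} U.~H.~Danielsson, A.~G\"uijosa and M.~Kruczenski, ``IIA/B, wound and wrapped,'' JHEP {\bf 10} (2000) 020, hep-th/0009182.

\bibitem{GO} J.~Gomis and H.~Ooguri, ``Nonrelativistic closed string theory,'' J.\ Math.\ Phys.\ {\bf 42} (2001) 3127, hep-th/0009181.

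\bibitem{DGK2} U.~H.~Danielsson, A.~G\"uijosa and M.~Kruczenski, ``Newtonian gravitons and D-brane collective coordinates in wound string theory,'' JHEP {\bf 03} (2001) 041, hep-th/0012183.

\bibitem{AGO} D.~\'Avila, A.~G\"uijosa and R.~Olmedo, ``Asymptotically nonrelativistic string backgrounds,'' Int.\ J.\ Mod.\ Phys.\ A {\bf 39} (2024) 2450047, arXiv:2312.13243.

\bibitem{HLO} T.~Harmark, J.~Lahnsteiner and N.~A.~Obers, ``Gravitational solitons and non-relativistic string theory,'' JHEP {\bf 05} (2025) 199, arXiv:2501.10178.

\bibitem{BLOY} C.~D.~A.~Blair, J.~Lahnsteiner, N.~A.~Obers and Z.~Yan, ``Matrix theory reloaded: a BPS road to holography,'' JHEP {\bf 02} (2025) 024, arXiv:2410.03591.

\bibitem{Malda} J.~M.~Maldacena, ``The large $N$ limit of superconformal field theories and supergravity,'' Adv.\ Theor.\ Math.\ Phys.\ {\bf 2} (1998) 231, hep-th/9711200.

\bibitem{IMSY} N.~Itzhaki, J.~M.~Maldacena, J.~Sonnenschein and S.~Yankielowicz, ``Supergravity and the large $N$ limit of theories with sixteen supercharges,'' Phys.\ Rev.\ D {\bf 58} (1998) 046004, hep-th/9802042.

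\bibitem{G} A.~G\"uijosa, ``On the underlying nonrelativistic nature of relativistic holography,'' JHEP {\bf 08} (2025) 139, arXiv:2502.03031.

\bibitem{MYZ} D.~Maskalaniec, Z.~Yan and U.~Zorba, ``Non-Lorentzian supergravity from matrix theory,'' JHEP {\bf 08} (2026) 114, arXiv:2603.10278.

\bibitem{BHLMY} S.~Baiguera, T.~Harmark, Y.~Lei, D.~Maskalaniec and Z.~Yan, ``Non-Lorentzian regimes in the AdS/CFT correspondence,'' arXiv:2612.02579.

\bibitem{HKOP} S.~D.~Hampton, H.-C.~Kim, J.-H.~Oh and J.-H.~Park, ``Non-Riemannian holography: long strings and soft hair,'' arXiv:2610.25669.

\bibitem{Witten} E.~Witten, ``A new proof of the positive energy theorem,'' Commun.\ Math.\ Phys.\ {\bf 80} (1981) 381.

\bibitem{PT} T.~Parker and C.~H.~Taubes, ``On Witten's proof of the positive energy theorem,'' Commun.\ Math.\ Phys.\ {\bf 84} (1982) 223.

\bibitem{GHHP} G.~W.~Gibbons, S.~W.~Hawking, G.~T.~Horowitz and M.~J.~Perry, ``Positive mass theorems for black holes,'' Commun.\ Math.\ Phys.\ {\bf 88} (1983) 295.

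\bibitem{GH} G.~W.~Gibbons and C.~M.~Hull, ``A Bogomolny bound for general relativity and solitons in $N=2$ supergravity,'' Phys.\ Lett.\ B {\bf 109} (1982) 190.

\bibitem{GHT} G.~W.~Gibbons, G.~T.~Horowitz and P.~K.~Townsend, ``Higher-dimensional resolution of dilatonic black hole singularities,'' Class.\ Quant.\ Grav.\ {\bf 12} (1995) 297, hep-th/9410073.

\bibitem{GP} G.~W.~Gibbons and M.~J.~Perry, ``Soliton supermultiplets and Kaluza-Klein theory,'' Nucl.\ Phys.\ B {\bf 248} (1984) 629.

\bibitem{Dai} X.~Dai, ``A note on positive energy theorem for spaces with asymptotic SUSY compactification,'' math-ph/0406006.

\bibitem{BC} R.~Beig and P.~T.~Chru\'sciel, ``Killing vectors in asymptotically flat space-times: I,'' J.\ Math.\ Phys.\ {\bf 37} (1996) 1939, gr-qc/9510015.

\bibitem{HZ} S.~Hirsch and Y.~Zhang, ``Initial data sets with vanishing mass are contained in pp-wave spacetimes,'' arXiv:2403.15984.

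\bibitem{GHW} G.~W.~Gibbons, C.~M.~Hull and N.~P.~Warner, ``The stability of gauged supergravity,'' Nucl.\ Phys.\ B {\bf 218} (1983) 173.

\bibitem{CS} M.~C.~N.~Cheng and K.~Skenderis, ``Positivity of energy for asymptotically locally AdS spacetimes,'' hep-th/0506123.

\bibitem{GIS} G.~W.~Gibbons, D.~Ida and T.~Shiromizu, ``Uniqueness of (dilatonic) charged black holes and black $p$-branes in higher dimensions,'' hep-th/0206136.

\bibitem{CGL} G.~Cl\'ement, D.~Gal'tsov and C.~Leygnac, ``Black branes on the linear dilaton background,'' hep-th/0412321.

\bibitem{KLT} P.~Kraus, F.~Larsen and S.~P.~Trivedi, ``The Coulomb branch of gauge theory from rotating branes,'' JHEP {\bf 03} (1999) 003, hep-th/9811120.

\bibitem{BHO} E.~Bergshoeff, C.~M.~Hull and T.~Ort\'{\i}n, ``Duality in the type II superstring effective action,'' Nucl.\ Phys.\ B {\bf 451} (1995) 547, hep-th/9504081.

\bibitem{HKS} S.~Hyun, Y.~Kiem and H.~Shin, ``Infinite Lorentz boost along the M theory circle and nonasymptotically flat solutions in supergravities,'' Phys.\ Rev.\ D {\bf 57} (1998) 4856, hep-th/9712021.

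\bibitem{BGL} V.~Balasubramanian, R.~Gopakumar and F.~Larsen, ``Gauge theory, geometry and the large $N$ limit,'' Nucl.\ Phys.\ B {\bf 526} (1998) 415, hep-th/9712077.

\bibitem{BLOY2} C.~D.~A.~Blair, J.~Lahnsteiner, N.~A.~Obers and Z.~Yan, ``Dual non-Lorentzian backgrounds for matrix theories,'' JHEP {\bf 05} (2025) 200, arXiv:2502.20310.

\bibitem{DBKP} C.~Duval, G.~Burdet, H.~P.~K\"unzle and M.~Perrin, ``Bargmann structures and Newton-Cartan theory,'' Phys.\ Rev.\ D {\bf 31} (1985) 1841.

\bibitem{SY} R.~Schoen and S.-T.~Yau, ``Proof of the positive mass theorem. II,'' Commun.\ Math.\ Phys.\ {\bf 79} (1981) 231.

\bibitem{AD} L.~F.~Abbott and S.~Deser, ``Stability of gravity with a cosmological constant,'' Nucl.\ Phys.\ B {\bf 195} (1982) 76.

\bibitem{BaCh} R.~A.~Bartnik and P.~T.~Chru\'sciel, ``Boundary value problems for Dirac-type equations,'' J.\ Reine Angew.\ Math.\ {\bf 579} (2005) 13, math/0307278.

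\bibitem{BB} C.~B\"ar and W.~Ballmann, ``Boundary value problems for elliptic differential operators of first order,'' Surv.\ Differ.\ Geom.\ {\bf 17} (2012) 1, arXiv:1101.1196.

\bibitem{HM} G.~T.~Horowitz and R.~C.~Myers, ``The AdS/CFT correspondence and a new positive energy conjecture for general relativity,'' Phys.\ Rev.\ D {\bf 59} (1998) 026005, hep-th/9808079.

\end{thebibliography}

\end{document}
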